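\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\BW}{\mathcal{BW}}
\newcommand{\tBW}{\widetilde{\mathcal{BW}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
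\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\bG}{\overline{\mathcal G}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}

\title{Fat graph models of the whole open-closed cobordism category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Egas Santander showed that admissible fat graphs and Costello's black and white graphs model the mapping spaces of the open-closed cobordism category, and each composition map up to homotopy, under a positivity condition on the boundary. We remove the condition and make the comparison coherent. Fat graphs with filled boundary cycles, on which gluing is a functor, model the whole cobordism category as a symmetric monoidal $\infty$-category. On the chain level, the whole category is obtained from black and white graphs by adjoining one generator of degree zero and one of degree one. This gives a dg prop model over the rationals and, if the new generators carry labels, a model over the integers. We show that no ordinary dg prop is an integral model.
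\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fat graphs describe the moduli spaces of surfaces in combinatorial terms. For field theories one also needs the gluing maps between these spaces, with all their coherences. The graph models that have been used for this purpose impose a positivity condition on the boundary \cite{Cos,God,ES,WW,KTV}. The condition excludes closed surfaces. In the convention we follow, it also excludes the disc with outgoing boundary, which is the unit of the closed sector. In this paper we give two graph models with no such condition, one for spaces and one for integral chains.

We first fix the category to be modelled. We then describe our results, each after the earlier work that it extends.

\subsection{Cobordisms and their moduli}
An \emph{open-closed cobordism} is a compact oriented surface $S$ with parametrized incoming and outgoing boundary. Each of these is a disjoint union of circles, called \emph{closed}, and intervals, called \emph{open}. The rest of $\partial S$ is \emph{free}. We write $\Diff(S)$ for the group of orientation preserving diffeomorphisms fixing the parametrized boundary, and $\Mod(S)$ for its group of components. All such cobordisms form a symmetric monoidal $\infty$-category $\Bord$ with mapping spaces $\coprod_S\mathrm B\Diff(S)$. It is denoted $\Bord_2^\partial$ in \cite{BSZ}.

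We call $S$ \emph{rooted} if every component has incoming boundary or an outgoing interval. This is the hypothesis of \cite[Theorems B, C and D]{ES}. A component is \emph{floating} if it has no incoming or outgoing boundary at all. We write $\Bord^{\inc}$ for the subcategory of cobordisms in which every component has incoming boundary.

\subsection{Filled fat graphs}
Following Godin \cite{God}, Egas Santander proves that open-closed fat graphs model $\mathrm B\Diff(S)$ when $S$ has no floating component, and that the admissible ones do so when $S$ is rooted \cite[Theorem A]{ES}. For admissible graphs there is a gluing map \cite[Theorem C]{ES}. It depends on a metric, so it exists only after realization, and it is associative only up to homotopy.

We drop admissibility and instead allow some boundary cycles to be \emph{filled} by discs. A morphism may collapse filled cycles as well as edges. Gluing simply joins leaves, and each glued circle creates a filled cycle.

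\begin{thma}\label{thmA}
Filled fat graphs form categories $\cF(X,Y)$ on which gluing is a functor, associative up to the canonical isomorphisms of disjoint unions. For every open-closed cobordism $S$, the graphs of type $S$ satisfy
\[|\cF_S|\simeq \mathrm B\Diff(S).\]
These equivalences come from an equivalence of symmetric monoidal $\infty$-categories $|\cF|\simeq\Bord$.
\end{thma}

The sphere and the torus are included, although their diffeomorphism groups are not homotopy discrete. For a single PL manifold, Mn\"ev \cite{Mn} has shown that a category of ball complexes classifies its bundles. The point of Theorem \ref{thmA} is the compatibility with gluing, and our proof is independent of Mn\"ev's. The gluing rule is the one familiar from state sums \cite{LP}.

\subsection{Black and white graphs}
Costello's complex of black and white graphs \cite{Cos} was given a composition by Wahl and Westerland \cite{WW}. For rooted surfaces it computes the integral homology of moduli space, and each composition map models gluing \cite[Theorems B and D]{ES}. We need a comparison that respects all compositions at once. Let $\BW^{\inc}$ be the dg prop of graphs with an incoming leaf in each component.

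\begin{thma}\label{thmB}
There are a prop in groupoids $\cP^{\inc}$, equivalent to $\Bord^{\inc}$, and quasi-isomorphisms of dg props over $\Z$
\[\BW^{\inc}\longleftarrow\cH^{\inc}\longrightarrow C_*(\cP^{\inc}).\]
These quasi-isomorphisms extend to all rooted cobordisms, and commute with every composition whose result is rooted.
\end{thma}

Wahl \cite{Wahl}, and Barkan, Steinebrunner and Zhang \cite{BSZ}, identify a positive boundary category with the natural operations on Hochschild homology, for chains and for spaces respectively. As is pointed out in \cite{BSZ}, that description cannot extend to $\Bord$, where the circle is dualizable.

\subsection{Models of the whole open-closed cobordism category}
Let $t$ be the disc with incoming boundary and $p$ the annulus with two incoming circles. We adjoin to $\BW^{\inc}$ two free generators
\begin{equation}\label{gens}
\eta\colon\emptyset\to S^1,\quad h\colon S^1\to\emptyset,\qquad |\eta|=0,\quad |h|=1,\qquad d\eta=0,\quad dh=p(-,\eta)-t.
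\end{equation}
The resulting dg prop $\bG$ is spanned by \emph{capped graphs}. These are black and white graphs with some extra incoming closed leaves, called \emph{caps}, and some extra white vertices, called \emph{grey}. Labelling the caps and grey vertices injectively by a finite set gives a variant $\cG$. It is a prop in diagrams over the category $\cI$ of finite sets and injections. Such diagrams are used in \cite{RS} to make $E_\infty$-algebras strictly commutative, and their underlying object is the homotopy colimit $(-)_{h\cI}$.

\begin{thma}\label{thmC}
Capped graphs model the whole open-closed cobordism category. More precisely:
\begin{enumerate}
\item There is an equivalence $\cG_{h\cI}\simeq C_*(\Bord;\Z)$ of symmetric monoidal $\infty$-categories enriched in the derived category of $\Z$.
\item The map $\cG_{h\cI}\to\bG$ which forgets the labels is an integral quasi-isomorphism on every cobordism without floating components, and a rational one on every cobordism. In particular the dg prop $\bG\otimes\Q$ is equivalent to $C_*(\Bord;\Q)$.
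\item No dg prop over $\Z$ is equivalent to $C_*(\Bord;\Z)$.
\end{enumerate}
\end{thma}

The complex $\bG_S$ of a cobordism $S$ has infinite rank, but each of its homology groups in (2) is computed by an explicit finite subcomplex (Proposition \ref{finite}). Since the extension \eqref{gens} is free, it is easy to decide when a field theory extends.

\begin{cora}\label{corD}
Let an algebra over $\BW^{\inc}$ be given in chain complexes over a field of characteristic zero, with value $C$ on the circle. It extends to $\bG$, and so to a field theory on all open-closed cobordisms, if and only if $p$ induces a perfect pairing on $H_*(C)$.
\end{cora}

This applies to the action on the Hochschild complex of an $A_\infty$-Frobenius algebra constructed in \cite{Cos,WW}. We do not address uniqueness of the extension. For ordinary field theories with values in vector spaces, see \cite{Ocal}.

Our resolution of a surface by discs is a variant of the one used by Randal-Williams to close the last boundary \cite[\S11]{RW}. The generators \eqref{gens} resemble the handle and the cancellation in Lurie's index filtration \cite[\S3.4]{Lur}. A different ribbon graph complex, for the compactly supported cohomology of the moduli of closed curves, is studied by Kalugin \cite{Kal}.

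Section \ref{s:prelim} fixes the framework and shows that two posets of configurations are contractible. Section \ref{s:fat} proves Theorem \ref{thmA}. Section \ref{s:bw} proves Theorem \ref{thmB}, and Section \ref{s:cap} proves Theorem \ref{thmC} and Corollary \ref{corD}. The last two sections do not depend on Section \ref{s:fat}.

\section{Preliminary definitions}\label{s:prelim}

\subsection{Surfaces and arcs}
We use topological surfaces, so that gluing is a pushout. This is harmless, since $\Diff(S)\to\Homeo(S)$ is a weak equivalence. Homeomorphisms and isotopies always preserve the orientation and the boundary parametrizations. Each parametrized boundary component has a base point.

Let $V$ be a finite set of interior points of $S$. We call $(S,V)$ \emph{stable} if each floating component contains at least three of them. We use the following classical facts; see \cite{Ham,Yag,FM}.
\begin{enumerate}
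\item[(S1)] If $(S,V)$ is stable, the components of $\Homeo(S,V)$ are weakly contractible. The group of homeomorphisms of a disc fixing its boundary is contractible.
\item[(S2)] The orbit maps for the action of $\Homeo(S)$ on configurations of interior points, or of disjoint parametrized interior discs, are Serre fibrations.
\item[(S3)] On a stable surface, isotopy classes of arc systems or graphs extending a given arc system correspond to isotopy classes on the cut surface. If an arc system cuts the surface into discs, a homeomorphism which preserves it and is isotopic to the identity preserves each oriented arc.
\end{enumerate}

Let $\Sigma$ be a compact connected oriented surface and $W\subset\Sigma$ a finite set. Consider arcs which end in $W$ and otherwise avoid $W\cup\partial\Sigma$. Such an arc is \emph{essential} unless it cuts off a disc meeting $W$ only in its endpoints. The simplices of the \emph{arc complex} $A(\Sigma,W)$ are the nonempty sets of isotopy classes of essential arcs having representatives with disjoint interiors. The complex is finite dimensional. Each piece obtained by cutting along a simplex has an arc complex of smaller dimension.

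\begin{thm}[Harer \cite{Har}, Hatcher \cite{Hat}]\label{arcs}
Suppose that $W$ meets $\partial\Sigma$ or has at least three points. Then $A(\Sigma,W)$ is contractible, unless $\Sigma$ is a disc or an annulus and $W$ lies in one boundary circle.
\end{thm}

\subsection{Gluing systems}
The objects $X,Y,\dots$ of our props are finite sets whose elements are declared open or closed. They stand for disjoint unions of intervals and circles. We suppress the associativity isomorphisms of disjoint union.

\begin{dfn}
A \emph{gluing system} $\cA$ consists of topologically enriched categories $\cA(X,Y)$, functorial in bijections of $X$ and $Y$, with continuous functors for gluing and disjoint union. The axioms of a prop, apart from the existence of identities, hold up to coherent isomorphisms. A map of gluing systems is an \emph{equivalence} if it is a weak equivalence on all classifying spaces $|\cA(X,Y)|$.
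\end{dfn}

In our examples the isomorphisms are the canonical ones between iterated pushouts, or are uniquely determined by a marking. Coherence is therefore automatic.

As in \cite[\S2.1]{BSZ}, strings of composable objects give a non-unital symmetric monoidal $\infty$-category $|\cA|$ with mapping spaces $|\cA(X,Y)|$. The groupoids of cobordisms and homeomorphisms give $\Bord$, and we use the same name for this gluing system. Having identities is a property, and non-unital equivalences between categories with this property lift uniquely to unital ones \cite{Hau}. So a zigzag of equivalences from $\cA$ to $\Bord$ gives an equivalence $|\cA|\simeq\Bord$ of symmetric monoidal $\infty$-categories.

We also need Waldhausen's swallowing lemma \cite[Lemma 1.6.5]{Wal}. Let $w$ be a subcategory of $\cC$ containing all objects. Let $\cC_k$ be the category of strings of $k$ arrows in $\cC$, whose morphisms are the commutative ladders with rungs in $w$. Then there is a natural weak equivalence
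\begin{equation}\label{swallow}
|\cC|\simeq\big|[k]\mapsto|\cC_k|\big|.
\end{equation}
For topologically enriched categories we apply this in each degree of the singular complex.

\subsection{Configurations}
\begin{dfn}
Let $P_r(S)$ be the poset of finite sets of at least $r$ interior points of $S$, with an arrow $V\to V'$ when $V'\subset V$.

Let $P(S)$ be the poset of finite sets $u$ of disjoint, orientation preserving embeddings of a disc into the interior of $S$, each coloured \emph{cap} or \emph{grey}. We require a cap in every component of $S$ without incoming boundary. There is an arrow $u\to u'$ when $u'$ arises by erasing some grey discs and recolouring some others as caps.

Both posets are topologized as disjoint unions of configuration spaces.
\end{dfn}

Let $\cD(X,Y)$ be the topologically enriched category of pairs $(S,u)$ with $S\colon X\to Y$ and $u\in P(S)$. A morphism $(S,u)\to(S',u')$ is an arrow $u\to u''$ together with a homeomorphism $(S,u'')\to(S',u')$. These categories form a gluing system. Define $\cB^r(X,Y)$ in the same way from $P_r$. A subscript $S$ denotes the full subcategory on surfaces homeomorphic to $S$.

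\begin{lem}\label{conf}
For nonempty $S$, forgetting the configuration gives weak equivalences $|\cB^r_S|\to\mathrm B\Homeo(S)$ and $|\cD_S|\to\mathrm B\Homeo(S)$. Hence $\cD\to\Bord$ is an equivalence of gluing systems.
\end{lem}

\begin{proof}
Let $P$ be either poset. Apply \eqref{swallow} with $w$ the isomorphisms. By (S2), the groupoid of strings of length $k$ has as classifying space the homotopy orbits of $\Homeo(S)$ on $N_kP$. So it suffices to show that $|P|$ is weakly contractible. Since $P(S)$ is a product over components, we may assume $S$ connected in the case of discs.

For a nonempty finite set $A$ of interior points, let $P^A\subset P$ consist of the configurations avoiding $A$. The spaces $N_kP^{\{a\}}$ form an open cover of $N_kP$, with finite intersections $N_kP^A$. Hence $|P|$ is the homotopy colimit of the $|P^A|$ over the contractible poset of all $A$ \cite{DI}. It remains to contract $|P^A|$.

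Push $S\setminus A$ away from one puncture. This is an isotopy from the identity to a self-embedding $e$ whose image misses an open set. In that set fix $r$ points $V_0$, or a disc $B$. Then there are continuous natural transformations
\begin{gather*}
eV\leftarrow eV\cup V_0\to V_0,\\
eu\leftarrow eu\cup B^{\rm grey}\to eu\cup B^{\rm cap}\leftarrow(eu)^{\rm grey}\cup B^{\rm cap}\to B^{\rm cap},
\end{gather*}
where $(eu)^{\rm grey}$ has all its discs recoloured grey. So the identity of $|P^A|$ is null-homotopic.
\end{proof}

\section{Categories of filled fat graphs}\label{s:fat}

\subsection{The definition}
A \emph{fat graph} is a finite graph with a cyclic order on the half edges at each vertex. It thickens to an oriented surface, whose boundary circles correspond to the \emph{boundary cycles} of the graph.

\begin{dfn}
A \emph{filled fat graph} from $X$ to $Y$ is a fat graph $\Gamma$ without isolated vertices, together with
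\begin{itemize}
\item a set of univalent vertices, the \emph{leaves}, labelled bijectively by $X\sqcup Y$;
\item a set of boundary cycles without leaves, the \emph{filled} cycles.
\end{itemize}
No edge joins two leaves, and a closed leaf is the only leaf on its boundary cycle. The other vertices are \emph{inner} and may have any valence. An edge is \emph{inner} if both its ends are.
\end{dfn}

To obtain the cobordism of $\Gamma$, thicken it and glue a disc to each filled cycle. An open leaf marks a boundary interval, and a closed leaf marks its whole boundary circle.

\begin{dfn}
A \emph{dissection} of $S$ consists of a finite set $V$ of interior points and a finite family $K$ of arcs with disjoint interiors. The arcs end at points of $V$, at base points of closed boundary circles, or at distinct points in the interior of the free boundary. They avoid $V\cup\partial S$ otherwise. We require that they cut $S$ into discs, that each point of $V$ lies on an arc, and that each floating component contains an arc. Parallel and inessential arcs are allowed.
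\end{dfn}

The \emph{dual graph} of a dissection has an inner vertex for each disc, an inner edge for each arc, a leaf for each parametrized boundary component, and a filled cycle for each point of $V$. Every filled fat graph arises in this way: take a polygon for each inner vertex and glue along the inner edges.

\begin{dfn}
A set $F$ of inner edges of $\Gamma$ is \emph{collapsible} if deleting their dual arcs, and the points of $V$ which then lie on no arc, leaves a dissection. Its dual graph is denoted $\Gamma/F$. A morphism $\Gamma\to\Gamma'$ in $\cF(X,Y)$ is a collapsible set $F$ together with an isomorphism $\Gamma/F\cong\Gamma'$.
\end{dfn}

In terms of $\Gamma$, each component of $F$ forms a contractible complex together with the filled cycles that it contains, and this complex is contracted to a vertex. When there are no filled cycles, these are the usual forest collapses.

\subsection{Gluing filled fat graphs}
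Given $\Gamma_1\colon X\to Y$ and $\Gamma_2\colon Y\to Z$, define $\Gamma_2\circ\Gamma_1$ by joining, for each $y\in Y$, the two edges ending at the leaves $y$ into one edge. If $y$ is closed, the two boundary cycles through these leaves merge into one, which we declare filled. The old filled cycles stay filled, and no others are added.

Dually, we take the union of two dissections. Each glued boundary component becomes an arc, and the base point of each glued circle joins $V$. This shows that $F_1\sqcup F_2$ is collapsible whenever $F_1$ and $F_2$ are. So gluing is a functor and $\cF$ is a gluing system. Graphs with a leaf in each component have no automorphisms, so on their isomorphism classes gluing is strictly associative.

\subsection{Filled fat graphs as models for moduli space}
Let $\cF^{\tp}(X,Y)$ be the topologically enriched category of dissected cobordisms. A morphism is a subdissection of the source together with a homeomorphism carrying it to the target. There are maps of gluing systems
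\begin{equation}\label{zigA}
\cF\longleftarrow\cF^{\tp}\longrightarrow\Bord.
\end{equation}
The homeomorphisms inducing a given isomorphism of dual graphs form a contractible space, by the Alexander trick applied first to arcs and free segments and then to discs. So the left map is an equivalence, and $\cF=\pi_0\cF^{\tp}$ up to equivalence of categories.

We deduce Theorem \ref{thmA} from the following proposition, which is proved afterwards. For $V_0\supset\dots\supset V_k$, let $\cE(S;V_0,\dots,V_k)$ be the category of chains of dissections $(V_0,K_0)\supset\dots\supset(V_k,K_k)$, up to isotopy fixing $V_0$. A morphism deletes arcs from each $K_i$ in such a way that the result is again such a chain. In the stable case this is well defined by (S3).

\begin{prop}\label{chains}
If $(S,V_k)$ is stable, then $\cE(S;V_0,\dots,V_k)$ is contractible.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmA}]
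We must show that the right map in \eqref{zigA} gives $|\cF_S|\simeq\mathrm B\Homeo(S)$. Let $\cF^r_S$ be the full subcategory on graphs with at least $r$ filled cycles.

Suppose first that $S$ is nonempty without floating components and $r\ge0$, or that $S$ is connected and $r=3$. Then all objects of $\cB^r_S$ are stable, so by (S1) we may replace $\cB^r_S$ by $\pi_0\cB^r_S$. Forgetting the arcs gives a functor $\cF^r_S\to\pi_0\cB^r_S$. Apply \eqref{swallow} to both sides. On the left let $w$ consist of the morphisms that delete no point of $V$, and on the right let it consist of the isomorphisms.

In degree $k$ the target is the groupoid of tuples $(S,V_0\supset\dots\supset V_k)$ and mapping classes. The comma category over such a tuple is equivalent to $\cE(S;V_0,\dots,V_k)$. By Proposition \ref{chains}, Quillen's Theorem A and Lemma \ref{conf},
\begin{equation}\label{stablecase}
|\cF^r_S|\simeq|\cB^r_S|\simeq\mathrm B\Homeo(S).
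\end{equation}

Next let $S$ be connected and floating, and consider the inclusion $\iota\colon\cF^3_S\to\cF_S$. Let $\Gamma$ have $j$ filled cycles. Let $D$ be the disjoint union of the polygons dual to its vertices, with their sides regarded as open boundary intervals. A morphism to $\Gamma$ amounts to a dissection of $D$, so $\iota/\Gamma$ is equivalent to $\cF_D^{\max(3-j,0)}$. This is contractible by \eqref{stablecase}, because $D$ has no floating components and $\Homeo(D)$ is contractible. Thus $\iota$ is a homotopy equivalence, and the claim holds for every connected $S$.

For general $S$, both sides are obtained from the product over the components by taking homotopy orbits for the permutations of homeomorphic floating components. This completes the proof.
\end{proof}

\subsubsection{The categories of dissections are contractible}
Here we collapse each component of the free boundary to a point, which does not change isotopy classes of dissections. All arcs then end in a finite set $W$ containing $V$. Cutting along arcs gives a surface of the same kind, whose new sides count as parametrized boundary.

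Let $Z$ be a finite set of interior points disjoint from $W$. Let $\cE^Z(S;V)$ be the category of dissections with point set $V$ whose arcs avoid $Z$, up to isotopy fixing $V\cup Z$. Its morphisms delete arcs. The discs of such a dissection may contain any number of points of $Z$.

\begin{lem}\label{holes}
If $(S,V)$ is stable, then $\cE^Z(S;V)$ is contractible.
\end{lem}

\begin{proof}
We may assume $S$ connected. Let $\Sigma$ be $S$ with a small disc removed around each point of $Z$, and put $A=A(\Sigma,W)$. Let $\cR$ be the poset of those simplices of $A$ which are dissections, including the empty set if it is one.

We show that $\cR$ is contractible by induction on $\dim A$, as in \cite{ES}, where the argument is attributed to Giansiracusa. If $S$ is a disc and $W\subset\partial S$, then $\cR$ contains the empty set and is a cone. Otherwise $A$ is contractible by Theorem \ref{arcs}, and $\cR$ is a subposet of its poset of simplices. The elements of $\cR$ containing a simplex $\alpha$ form the product of the posets $\cR$ of the pieces cut out by $\alpha$. This product is contractible by induction, so $\cR$ is contractible by Quillen's Theorem A.

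The classes of the essential arcs of a dissection $K$ again form a dissection $\rho(K)$. Indeed, inessential and parallel arcs can be removed one at a time, each time merging an innermost empty monogon or bigon with a neighbouring disc. This could fail only on a sphere with $|W|\le2$, which stability excludes.

The functor $\rho\colon\cE^Z(S;V)\to\cR$ is an opfibration. The lift of $\rho(K)\to\alpha$ deletes the essential arcs whose class is not in $\alpha$. In the fibre over $\alpha$, deleting all inessential arcs is a natural transformation. It retracts the fibre onto the dissections which consist of a nonempty ordered family of parallel copies of each arc of $\alpha$. These form a product of copies of $\Delta_{\rm inj}^{\rm op}$, which is contractible. Hence $\rho$ is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chains}]
We use induction on $k$. The case $k=0$ is Lemma \ref{holes} with $Z=\emptyset$. For $k>0$, put $Z=V_0\setminus V_k$ and consider the functor
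\[\cE(S;V_0,\dots,V_k)\longrightarrow\cE^Z(S;V_k)\]
which remembers $K_k$. It is an opfibration, because arcs can be deleted from $K_k$ without changing the other $K_i$. Its target is contractible by Lemma \ref{holes}. By (S3), its fibre over $K_k$ is $\cE(D;V_0\setminus V_k,\dots,V_{k-1}\setminus V_k)$, where $D$ is $S$ cut along $K_k$. The surface $D$ has no floating components, so the fibre is contractible by induction.
\end{proof}

\section{The chain complex of black and white graphs}\label{s:bw}

The complex and its composition are those of \cite[\S2]{WW}. We need them for graphs embedded in a surface. Terms that cancel in \cite{WW} could a priori be embedded differently, so we go through the cancellations again. All cobordisms in this section are rooted.

\subsection{The definition}
\begin{dfn}
A \emph{graph} from $X$ to $Y$ is, in this section, a fat graph with three kinds of vertices.
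\begin{itemize}
\item \emph{Black} vertices are unlabelled and have valence at least three.
\item \emph{White} vertices are labelled bijectively by the closed elements of $Y$. They have any positive valence and a chosen \emph{start} half edge.
\item \emph{Leaves} are univalent. Some are labelled, bijectively, by $X$ and the open elements of $Y$. The others are called \emph{units}.
\end{itemize}
Each component has a labelled leaf, and a closed leaf is the only labelled leaf on its boundary cycle. Black and white vertices are \emph{inner}, as are the edges between them. The \emph{degree} is $\sum_{\rm black}(|v|-3)+\sum_{\rm white}(|v|-1)$.
\end{dfn}

An \emph{orientation} is a generator of the top exterior power of the free abelian group on the vertices and half edges. We write exterior products by juxtaposition. The length of an orientation has the parity of the degree. A trivalent black vertex, a univalent white vertex and a leaf have the even \emph{canonical factors}
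\[v\,h_1h_2h_3,\qquad v\,h,\qquad h\,\ell,\]
where $h_1,h_2,h_3$ are in cyclic order. Their product is the canonical orientation of a graph of degree zero.

Let $\BW(X,Y)$ be generated by isomorphism classes of oriented graphs, with reversal of orientation acting by $-1$, subject to two relations.
\begin{enumerate}
\item[(U1)] A unit attached to a trivalent black vertex may be erased together with that vertex. The two remaining edges are joined and the two canonical factors are deleted.
\item[(U2)] A graph is zero if a unit is attached to a black vertex of valence at least four, or to a half edge of a white vertex other than the start.
\end{enumerate}
The order in which these are applied is immaterial. So a basis is given by the \emph{reduced} graphs, in which each unit is attached to a start half edge or to a labelled leaf. These are the black and white graphs of \cite{ES,WW}.

A \emph{blow-up} at $v$ moves an interval $J$ of at least two consecutive half edges to a new black vertex $w$, joined to $v$ by a new edge with half edges $h_w,h_v$. If $v$ is black, the complement of $J$ also has at least two elements, and it defines the same blow-up. If $v$ is white, $J$ may consist of all the half edges, beginning at any one of them. If $J$ contains the start half edge, then $h_v$ is the new start. The orientation $o$ becomes $w\,h_wh_v\,o$. The differential $d$ is the sum of all blow-ups.

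\begin{dfn}
A \emph{marked graph} in $S$ is an isotopy class of embeddings of a graph in $S$ of the following kind. Each white vertex is drawn as the corresponding outgoing circle. Its half edges end at distinct points of the circle, the start half edge at the base point. Labelled leaves lie at the base points of their boundary components. The surface $S$ is a thickening of the image.
\end{dfn}

By the Alexander trick, $\Mod(S)$ acts freely and transitively on the markings of a graph of type $S$. Let $\tBW(S)$ be generated by oriented marked graphs modulo (U1) and (U2). It is a free $\Z[\Mod(S)]$-module, and its coinvariants are the summand $\BW_S$ of graphs of type $S$.

A blow-up at a black vertex takes place in a disc, so it inherits a marking. At a white vertex we slide the ends of $J$ together along the circle without crossing the base point, and onto the base point if $J$ contains the start half edge. We then pull the common end out into a new edge.

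Thus the marking of an iterated blow-up is determined by two conditions: it is unchanged away from the vertices, and the path from each base point to the old start half edge is preserved. Two blow-ups performed in the opposite order therefore give the same marked graph, with opposite orientations. Hence $d^2=0$.

The differential clearly respects (U1). For a unit as in (U2), all blow-ups again vanish by (U2), except the two that group the unit with one of its neighbours. By (U1) these give the same marked graph with opposite signs. So $\tBW(S)$ is a chain complex.

Define $\epsilon\colon\tBW(S)\to\Z$ by sending each canonically oriented graph of degree zero to $1$. A graph of degree one has a four-valent black vertex or a bivalent white vertex. It has two blow-ups, and the formula $w\,h_wh_v\,o$ gives one of them the canonical orientation and the other its opposite. So $\epsilon d=0$.

\subsection{Gluing marked graphs}
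\begin{cons}
Let $G_1$ and $G_2$ be marked graphs in $S_1\colon X\to Y$ and $S_2\colon Y\to Z$, and suppose $S_2\circ S_1$ is rooted. For open $y\in Y$, the edges at the two leaves $y$ join into one edge. For closed $y$, remove the white vertex $y$ of $G_1$. Its start edge joins the edge at the leaf $y$ of $G_2$. Call its other half edges \emph{hairs}.

The region of $S_2$ between the circle $y$ and $G_2$, cut along the edge of the leaf $y$, is a disc. Extend the hairs disjointly through this disc to corners at inner vertices of $G_2$. Let $G_2\circ G_1$ be the sum over all ways of doing so.

To orient a term, juxtapose the orientations of $G_2$ and $G_1$. Then delete the canonical factors of the glued leaves, and the factor $v\,h$ for each removed white vertex $v$ with start $h$.
\end{cons}

\begin{prop}\label{gluing}
This defines chain maps $\tBW(S_2)\otimes\tBW(S_1)\to\tBW(S_2\circ S_1)$. They are natural in mapping classes, associative, unital, and compatible with disjoint union and with $\epsilon$. On coinvariants they give the composition of $\BW$.
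\end{prop}

\begin{proof}
A hair carrying a unit produces a term that vanishes by (U2). So does a hair ending at a black vertex of $G_2$ that carries a unit. It follows that gluing respects the relations.

The marking of a term is determined by the corners at which the hairs end. Consider a triple composite. Hairs of $G_1$ that end in a corner of a white vertex of $G_2$ are carried on to the corners of $G_3$ lying between the two adjacent half edges. This identifies the terms of the two bracketings, with their markings and orientations. The identity of an interval is a single edge, and the identity of a circle is a single edge from a closed leaf to a white vertex. Graphs of degree zero have no hairs, so they compose to a single graph of degree zero, with its canonical orientation. This gives compatibility with $\epsilon$. Naturality and compatibility with disjoint union are clear.

It remains to prove
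\[d(G_2\circ G_1)=dG_2\circ G_1+(-1)^{|G_2|}G_2\circ dG_1.\]
Blow-ups at black vertices of $G_1$ appear equally on both sides. Consider a blow-up, on the left, at a vertex $v$ of $G_2$. Let $m$ be the number of half edges of $G_2$ in $J$. If $v$ is black, choose between $J$ and its complement so that $m$ is minimal.

The terms with $m\ge2$ make up $dG_2\circ G_1$. The terms with $m=0$ are those of $G_2\circ dG_1$ that come from blow-ups of a white vertex not involving its start. In both cases the signs agree, since the blow-up multiplies the orientation by the same odd element.

For $m=1$, the new vertex $w$ subdivides an edge $e$ of $G_2$ and carries at least one hair. Each such configuration occurs on the left once for each inner end of $e$. If $e$ ends at a glued closed leaf, it also occurs once on the right, from a blow-up involving the start half edge. This accounts for all the remaining terms.

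Let $a,b,c,d$ be the four half edges along the subdivided edge, with $b,c$ at $w$. Write the orientation of the unsubdivided composite as $xy\,\xi$, where $x,y$ are the half edges of the edge, in the same direction. There are four cases.
\begin{itemize}
\item Both ends of $e$ are inner. The two terms are oriented by $wba\,cd\,\xi$ and $wcd\,ab\,\xi$, so they cancel.
\item The end at $a$ is inner and the other is a glued closed leaf. The term on the left is oriented by $wba\,cd\,\xi$. On the right, the blow-up replaces the factor $v\,c$ of the white vertex by $w\,b\,h_v\,v\,c=-(v\,h_v)\,wbc$. Including the sign $(-1)^{|G_2|}$, that term is oriented by $-wbc\,ad\,\xi=wba\,cd\,\xi$. So the two agree.
\item One end of $e$ is a unit. The terms with two or more hairs at $w$ vanish by (U2). The terms with one hair cancel in pairs by (U1), as the hair can arrive on either side of $e$.
\item One end of $e$ is any other labelled leaf. Then $e$ is not on the boundary cycle of a glued closed leaf, and no hair reaches it.
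\end{itemize}
In each pair above, the hairs travel through the same disc to the same place, or around the tip of the unit that is being erased. No start half edge leaves its base point. So the paired terms have the same marking.
\end{proof}

\subsection{Marked graphs as resolutions}
The next statement is an equivariant form of \cite[Theorem B]{ES}. We derive it directly from the arc complex.

\begin{prop}\label{acyclic}
For every rooted $S$, the map $\epsilon\colon\tBW(S)\to\Z$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Disjoint union corresponds to tensor product, so let $S$ be connected. Replacing an incoming circle by an interval around its base point does not change $\tBW(S)$. We may thus assume that all labelled leaves are open. Let $\Sigma$ be $S$ with each component of the free boundary collapsed to a point, and let $W$ be the set of these points. The outgoing circles contain no point of $W$. We use induction on the dimension of $A=A(\Sigma,W)$, treating the exceptions of Theorem \ref{arcs} directly.

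\emph{The disc.} Suppose $S$ is a disc with $n$ labelled leaves. For $n\le2$ there is one reduced graph. For $n\ge3$ the reduced graphs are planar trees, and $\tBW(S)$ is the cellular complex of an associahedron. Here and below we use that an augmented complex with incidence numbers $\pm1$ on the cells of a regular CW complex is isomorphic to its cellular complex.

\emph{The annulus.} Suppose $S$ has one outgoing circle, and $n\ge1$ labelled leaves on its other boundary circle. A reduced graph is a white vertex with half edges $h_0,\dots,h_k$, where $h_0$ is the start. Each $h_j$ carries a tree on a block of consecutive leaves, except that $h_0$ may carry a unit.

In the universal cover of $S$, number the gaps between leaves by $\Z$, and fix a lift of the base point of the outgoing circle. The $k+1$ corners of the white vertex that follow this lift face gaps
\[t_0<t_1<\dots<t_k\le t_0+n,\]
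with equality exactly when $h_0$ carries a unit. This sequence and the trees determine the marked graph, and every such choice occurs.

Filter by $k$. By the case of the disc, the $E^1$-page has one copy of $\Z$ for each sequence. The differential $d^1$ merges two adjacent half edges, that is, it deletes one $t_j$, with coefficient $\pm1$. So $E^1$ is the chain complex of the simplicial complex of nonempty subsets of $\Z$ of diameter at most $n$. This complex is contractible: in the full subcomplex on a finite interval, the link of the largest vertex is a simplex. The claim follows.

\emph{The general case.} Now $A$ is contractible, and every reduced graph $G$ has an inner edge. The arcs dual to the inner edges cut $S$ into polygons with at least three sides and annuli around the outgoing circles. So they are essential and pairwise non-isotopic, and they form a simplex $\alpha(G)$ of $A$.

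For a simplex $\alpha$, let $C_\alpha$ be spanned by the reduced graphs with $\alpha\subset\alpha(G)$. This is a subcomplex, since blow-ups and (U1) preserve the existing dual arcs. Cut $S$ along $\alpha$ into pieces $S_i$, regarding the new sides as open boundary. The pieces are rooted, and none is a disc with fewer than three leaves. Cutting the dual edges gives, by (S3), an isomorphism
\[C_\alpha\cong\textstyle\bigotimes_i\tBW(S_i)\]
compatible with $\epsilon$. By induction, $\epsilon\colon C_\alpha\to\Z$ is a quasi-isomorphism.

Form the double complex $\bigoplus_{\dim\alpha=q}C_\alpha$, with the simplicial differential in the $q$-direction. Its total complex maps quasi-isomorphically to $C_*(A)$ via $\epsilon$. It also maps quasi-isomorphically to $\tBW(S)$, because the $\alpha$ for which $C_\alpha$ contains a given $G$ are the faces of the simplex $\alpha(G)$. Both maps commute with the augmentations, and $A$ is contractible.
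\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\cP(X,Y)$ be the following groupoid. Its objects are the isomorphism classes $T$ of reduced graphs of degree zero, each with a chosen thickening $S_T$ in which it is marked. Its morphisms are the isotopy classes of homeomorphisms $S_T\to S_{T'}$. Every rooted cobordism is homeomorphic to some $S_T$, by Proposition \ref{acyclic}.

The composite $T_2\circ T_1$ is a single graph, marked in $S_{T_2}\circ S_{T_1}$. So there is a unique mapping class $S_{T_2}\circ S_{T_1}\to S_{T_2\circ T_1}$ preserving the markings, and likewise for disjoint unions. We use these classes to glue morphisms. By their uniqueness and Proposition \ref{gluing}, all the axioms of a prop hold strictly whenever the composites are rooted. In particular the graphs with an incoming leaf in each component form a prop in groupoids $\cP^{\inc}$. By (S1), the maps $\cP^{\inc}\to\pi_0\Bord^{\inc}\leftarrow\Bord^{\inc}$ are equivalences of gluing systems, where $\pi_0$ is applied to the spaces of homeomorphisms.

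Let $\cH(X,Y)$ be the normalized bar complex of $\cP(X,Y)$ with coefficients in the functor $T\mapsto\tBW(S_T)$. The shuffle map is associative, unital and symmetric. Together with Proposition \ref{gluing}, it gives $\cH$ a composition and a disjoint union. Passing to coinvariants and applying $\epsilon$ give maps
\[\BW(X,Y)\longleftarrow\cH(X,Y)\longrightarrow C_*(\cP(X,Y)),\]
where $C_*$ denotes normalized chains on the nerve. Both preserve these operations strictly. The left map is a quasi-isomorphism because $\tBW(S)$ is a bounded complex of free $\Z[\Mod(S)]$-modules. The right map is one by Proposition \ref{acyclic}.
\end{proof}

\section{The chain complex of capped graphs}\label{s:cap}

\subsection{The definition}
An \emph{$\cI$-prop} in chain complexes consists of complexes $R(X,Y)(N)$, functorial in injections of finite sets $N$, with compositions
\[R(Y,Z)(M)\otimes R(X,Y)(N)\longrightarrow R(X,Z)(M\sqcup N)\]
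and similar disjoint union maps, satisfying the axioms of a prop. In other words, it is a prop enriched in $\cI$-diagrams with the Day convolution product.

The homotopy colimit over $\cI$ is a symmetric monoidal functor of $\infty$-categories. By change of enrichment \cite{GH}, $R$ defines a symmetric monoidal $\infty$-category $R_{h\cI}$ enriched in the derived category of $\Z$. Objectwise quasi-isomorphisms induce equivalences. The ordinary colimit over $\cI$ is a dg prop, and it receives a map from $R_{h\cI}$. For an $\cI$-prop in categories we let $R_{h\cI}$ be the Grothendieck construction over $\cI$. This is a gluing system, which models the homotopy colimit by Thomason's theorem \cite{Tho}.

\begin{cons}\label{E}
Let $R$ be a dg prop with cycles $t\colon S^1\to\emptyset$ and $p\colon S^1\sqcup S^1\to\emptyset$ of degree zero. Put
\[E(R)(X,Y)(N)=\bigoplus_{K,L}R(X\sqcup K,Y\sqcup L)\otimes\det(\Z L).\]
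The sum is over pairs of disjoint subsets $K,L\subset N$, whose elements count as closed, and $\det(\Z L)$ has degree $|L|$. For $l\in L$, let $t_lx$ be the composite of $x$ with $t$ at the output $l$. Let $p_lx$ be its composite with the first input of $p$, the second input being labelled $l$. So $t_l$ removes $l$ from $L$, and $p_l$ moves it to $K$. The differential is
\[d(x\otimes\omega)=dx\otimes\omega+(-1)^{|x|}\sum_{l\in L}(p_lx-t_lx)\otimes\partial_l\omega,\]
where $\partial_l$ is contraction with $l$. It squares to zero because the chain maps $p_l,t_l$ commute with those for other labels. We compose along $Y$ in $R$, leave the boundaries in $K$ and $L$ alone, and multiply the factors $\omega$ with the Koszul sign. Disjoint union is defined in the same way. This makes $E(R)$ an $\cI$-prop.
\end{cons}

In $\BW^{\inc}$, let $t$ be the single edge from a closed leaf to a unit. Let $p$ be the circle with two trivalent vertices, carrying one closed leaf on each side. We define
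\[\cG=E(\BW^{\inc}),\qquad \bG=\operatorname{colim}_{\cI}\cG.\]
The leaves labelled by $K$ are the caps, and the white vertices labelled by $L$ are the grey vertices. The \emph{type} of a capped graph is the cobordism obtained by gluing discs to the circles in $K$ and $L$. The differential preserves the type, and every cobordism occurs.

The new terms of the differential are explicit. The map $t_l$ turns a univalent grey vertex into a unit and kills a grey vertex of higher valence. The map $p_l$ removes the grey vertex and attaches its half edges around a small circle with a cap inside.

The generator $x\otimes\omega$ of $\bG$ is, up to sign, the composite of $x$ with a copy of $\eta$ at each cap and a copy of $h$ at each grey vertex. Here $\eta$ and $h$ are the identity graph of the circle, with its leaf declared a cap or its white vertex declared grey, respectively. The only identifications in $\bG$ are relabellings of $K$ and $L$. Hence $\bG$ is the free extension \eqref{gens}.

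\subsection{Capped graphs as models for the cobordism category}
\begin{proof}[Proof of Theorem \ref{thmC}(1)]
We pass from $\cG$ to $\Bord$ in three steps.

\emph{Step 1: from graphs to groupoids.} A graph $T$ of degree zero, with its marking in $S_T$, is a cycle in $\cH^{\inc}$. It maps to $T$ under both maps of Theorem \ref{thmB}. So we may apply Construction \ref{E}, with $t$ and $p$, to the whole zigzag:
\[\cG\longleftarrow E(\cH^{\inc})\longrightarrow E(C_*\cP^{\inc}).\]
These maps are objectwise quasi-isomorphisms, as the finite filtration by $|L|$ shows.

\emph{Step 2: a strict model in categories.} Let $\Lambda$ be the poset $0\leftarrow g\to1$. An element of $\Lambda^N$ is a pair $(K,L)$, where $K$ is the preimage of $1$ and $L$ that of $g$. Since $\cP^{\inc}$ is a strict prop, $t_l$ and $p_l$ define a functor
\[\Lambda^N\longrightarrow\mathrm{Groupoids},\qquad(K,L)\longmapsto\cP^{\inc}(X\sqcup K,Y\sqcup L).\]
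Let $\cQ(X,Y)(N)$ be its Grothendieck construction. An injection of finite sets acts by extension by $0$, and composition along $Y$ makes $\cQ$ an $\cI$-prop in categories.

The elements of $\Lambda^N$ under $(K,L)$ form $\Lambda^L$. Pushing forward to them gives a functor
\[\cP^{\inc}(X\sqcup K,Y\sqcup L)\times\Lambda^L\longrightarrow\cQ(X,Y)(N).\]
Let $\gamma_l=[g\to1]-[g\to0]$ in the factor $l$ of $\Lambda^L$. Send $x\otimes l_1\cdots l_m$ to the image of the shuffle product $x\times\gamma_{l_1}\times\dots\times\gamma_{l_m}$. Since $\partial\gamma_l=[1]-[0]$, this is a chain map
\[E(C_*\cP^{\inc})\longrightarrow C_*\cQ.\]
It is a map of $\cI$-props because the shuffle product is associative and symmetric. For each $N$, its source is an iterated double mapping cylinder, and the map is the standard comparison of this with the chains on the Grothendieck construction. Both compute the homotopy colimit over $\Lambda^N$ \cite{Tho}, so the map is a quasi-isomorphism. As chains commute with homotopy colimits, we obtain $\cG_{h\cI}\simeq C_*|\cQ_{h\cI}|$.

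\emph{Step 3: filling in the discs.} Let $(S,u)$ be an object of $\cD(X,Y)$. Remove its discs, and regard the boundary of a cap as incoming and that of a grey disc as outgoing. The result lies in $\Bord^{\inc}$. By (S1), $\cD\to\pi_0\cD$ is therefore an equivalence.

Fix identifications of $S_t$ with the standard disc and of $S_p$ with a collar. On complements, erasing a grey disc then amounts to gluing on $S_t$. Recolouring it amounts to gluing on $S_p$, by the identification, unique up to isotopy, that absorbs the collar. We obtain a map of gluing systems
\[\Phi\colon\cQ_{h\cI}\longrightarrow\pi_0\cD,\]
which sends $(N,K,L,T)$ to $S_T$ with caps glued in along $K$ and grey discs along $L$.

Up to equivalence of categories, an object of the source is an object $(S,u)$ of $\pi_0\cD$ together with an injective labelling $u\to N$. A morphism is a morphism of $\pi_0\cD$ together with an injection $N\to N'$ that matches the labels of the surviving discs. So $\Phi$ is an opfibration: a morphism is lifted by keeping $N$ and restricting the labelling. The fibre over $(S,u)$ is the category of injections $u\to N$, which has an initial object. Hence $\Phi$ is an equivalence.

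With Lemma \ref{conf}, we now have equivalences of gluing systems
\[\cQ_{h\cI}\longrightarrow\pi_0\cD\longleftarrow\cD\longrightarrow\Bord.\qedhere\]
\end{proof}

\subsection{Forgetting the labels}
\begin{proof}[Proof of Theorem \ref{thmC}(2)]
Fix a type $S$ and filter $\cG_S$ by $|L|$. The associated graded is the sum over $k$ and $l$ of the diagrams
\[N\longmapsto\Z[\cI(\mathbf k\sqcup\mathbf l,N)]\otimes_{\Sigma_k\times\Sigma_l}M_{k,l}.\]
Here $M_{k,l}$ is the complex of graphs of type $S$ with $k$ numbered caps and $l$ numbered grey vertices, tensored with $\det(\Z^l)$. The group $\Sigma_k\times\Sigma_l$ acts freely on the injections, and a representable diagram has contractible homotopy colimit. So the homotopy colimit of this diagram is the complex of homotopy orbits of $M_{k,l}$, while its colimit is the complex of ordinary orbits. The two agree rationally.

Suppose that $S$ has no floating component. Then each component of a graph contains a leaf, or a start half edge, labelled by $X\sqcup Y$. An automorphism of a connected fat graph that fixes a half edge is trivial. So $\Sigma_k\times\Sigma_l$ permutes the isomorphism classes of reduced graphs freely, and the two kinds of orbits agree over $\Z$.
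\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(3)]
Let $R$ be an $E_\infty$-algebra over $\Z$ and $x\in H_0(R)$. Squaring $x$ gives a map
\[C_*(\mathrm B\Sigma_2)\simeq(\Z\otimes\Z)_{h\Sigma_2}\longrightarrow R.\]
If $R$ is strictly commutative, this map factors through the ordinary orbits $\Z$, so it vanishes on $H_1$. In a dg prop, the endomorphisms of the empty object form a strictly commutative algebra.

Now take $R=C_*\Bord(\emptyset,\emptyset)$, and let $x$ be the class of a closed connected surface $S$. The generator of $H_1(\mathrm B\Sigma_2)$ maps to the class in $H_1(\Mod(S\sqcup S))$ of the swap of the two copies. This class is nonzero, as the homomorphism $\Mod(S\sqcup S)\to\Sigma_2$ shows. So $R$ is not equivalent to a strictly commutative algebra.
\end{proof}

\begin{prop}\label{finite}
Let $S$ be connected, and use rational coefficients if $S$ is floating. Let $F_n\subset\bG_S$ be spanned by the graphs with at most $n$ caps and grey vertices in total. Then $F_n$ has finite rank, and $H_i(F_n)\cong H_i(\mathrm B\Diff(S))$ for $i\le n-2$.
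\end{prop}

\begin{proof}
Each cobordism carries finitely many reduced graphs, so $F_n$ has finite rank. For $m\ge1$, the quotient $F_m/F_{m-1}$ is the complex of $\Sigma_m$-orbits of the total complex of an $m$-cube. The vertices of the cube are the decompositions $K\sqcup L=\mathbf m$, and its maps are the $p_l$. If $S$ has no incoming boundary, the vertex $K=\emptyset$ is omitted.

Each $p_l$ glues on a cylinder, so it is a quasi-isomorphism by Theorem \ref{thmB}. The total complex is therefore acyclic or, if a vertex is omitted, quasi-isomorphic to a remaining vertex shifted up by $m-1$. As in the proof of Theorem \ref{thmC}(2), the orbits are homotopy orbits. So $F_m/F_{m-1}$ has homology only in degrees at least $m-1$, and $\bG_S/F_n$ only in degrees at least $n$. Now apply Theorem \ref{thmC}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
By \eqref{gens}, an extension is a cycle $\eta\in C_0$ together with a chain homotopy between the functionals $p(-,\eta)$ and $t$ on $C$. If the pairing is perfect, there is a cycle $\eta$ for which these agree on homology. Over a field they are then chain homotopic, so an extension exists.

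Conversely, an extension gives an action of $H_0(\Bord)$ on $H_*(C)$, by Theorem \ref{thmC}. The annulus with two outgoing circles then provides a copairing inverse to $p$.
\end{proof}

\end{document}
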